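\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\KHI}{\mathit{KHI}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\HF}{\widehat{\mathit{HF}}}

\title{Limit slopes and twist families of $SU(2)$-averse knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sivek and Zentner proved that if a nontrivial knot $K\subset S^3$ has infinitely many $SU(2)$-cyclic surgeries, then their slopes accumulate at a single rational number, and they conjectured that $K$ is a torus knot. We compute this number in terms of the Alexander polynomial and the signature function of $K$, and we show that it imposes quadratic congruences on the jumps of the signature function. Using these results, we prove the conjecture for all but finitely many knots in any twist family.
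\end{abstract}

\maketitle

\section{Introduction}

Torus knots are the only nontrivial knots in $S^3$ with infinitely many surgeries of cyclic fundamental group \cite{cgls}. Sivek and Zentner \cite{sz} conjectured that $SU(2)$ representations are enough to see this. A 3-manifold is \emph{$SU(2)$-cyclic} if every homomorphism from its fundamental group to $SU(2)$ has cyclic image, and a nontrivial knot is \emph{$SU(2)$-averse} if infinitely many of its surgeries are $SU(2)$-cyclic. The conjecture is that every $SU(2)$-averse knot is a torus knot.

By the main theorem of \cite{sz}, the $SU(2)$-cyclic slopes of an $SU(2)$-averse knot $K$ accumulate at one point $r(K)$, the \emph{limit slope}, which is rational and is a boundary slope. Furthermore, $K$ is prime and has instanton L-space surgeries. Baldwin and Sivek \cite{bs-lspace} later deduced that $K$ is fibered and that $|r(K)|>2g(K)-1$, and Li and Ye \cite{ly} showed that the nonzero coefficients of its Alexander polynomial are $\pm1$ and alternate in sign. None of these results identifies $r(K)$, and our first theorem does so.

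Let $\Delta_K$ be the symmetric Alexander polynomial with $\Delta_K(1)=1$. Let $\sigma_K$ be the Levine--Tristram signature function, with the convention that $\sigma_K(-1)=-2$ for the right-handed trefoil. If $\sigma_K(e^{2\pi ix})$ changes by $\pm 2j$ as $x$ passes a point of $(0,1)$, then we count that point as $j$ \emph{jumps} of the corresponding sign.

\begin{theorem}\label{thm:main}
Let $K\subset S^3$ be an $SU(2)$-averse knot. Then $\sigma_K$ has nonzero integral, and
\begin{equation}\label{eq:formula}
r(K)=\frac{-4\,\Delta_K''(1)}{\int_0^1\sigma_K(e^{2\pi ix})\,dx}.
\end{equation}
Moreover, the jumps of $\sigma_K$ can be grouped into pairs $x,x'\in(0,1)$ of opposite signs, in such a way that every pair satisfies
\begin{equation}\label{eq:pairing}
\frac{r(K)}{2}\,(x'-x)\in\Z \qquad\text{and}\qquad \frac{r(K)}{4}\,(x'^2-x^2)\in\Z.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:genus}
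The limit slope of an $SU(2)$-averse knot is determined by its Seifert form, and only finitely many limit slopes occur in each genus. Every $SU(2)$-averse knot has infinite order in the algebraic concordance group.
\end{corollary}

As for the conjecture itself, it is known for knots with at most 11 crossings and for algebraic knots \cite{sz}, and many further knots are excluded in \cite{ly,bascape}. Baldwin and Sivek \cite{bs-torus} proved its $SL_2(\C)$ analogue, and noted that their argument reduces the $SU(2)$ version to the hyperbolic case. The difficulty is that many hyperbolic knots have instanton L-space surgeries. Infinite families of these are commonly produced by twisting, as with the pretzel knots $P(-2,3,2n+1)$.

Given a knot $K$ and an unknot $c$ in its complement, let $K_n$ be the image of $K$ after $(-\frac1n)$-surgery on $c$. The knots $K_n$, $n\in\Z$, form a \emph{twist family}. We always assume that every disk bounded by $c$ meets $K$ at least twice, since otherwise the family is constant. Our second theorem shows that no twist family contains infinitely many counterexamples to the conjecture.

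\begin{theorem}\label{thm:twist}
Let $\{K_n\}$ be any twist family. If $K_n$ is $SU(2)$-averse for infinitely many $n$, then every $K_n$ is a torus knot or the unknot.
\end{theorem}

\begin{corollary}\label{cor:cusps}
Let $N$ be a finite-volume hyperbolic 3-manifold with two cusps. Then only finitely many Dehn fillings of one cusp of $N$ are complements of $SU(2)$-averse knots.
\end{corollary}

We do not prove the full conjecture, nor do we show that $r(K)$ is always an integer.

\subsection*{Outline}
Section~\ref{sec:background} collects known facts. In Section~\ref{sec:signature} we prove Theorem~\ref{thm:main}. The character variety of $K$ maps to parallel lines in the pillowcase \cite{sz}, and we recover their slope by counting intersections with vertical and horizontal curves. The two counts are due to Herald \cite{herald2} (see also Heusener and Kroll \cite{hk}) and to Casson \cite{am}. Ruberman and Saveliev \cite{rs}, following Boyer and Nicas \cite{bn}, previously expressed a count of representations of certain homology lens spaces in terms of the same knot invariants, and \eqref{eq:formula} can be viewed as a limiting form of their formula. The quadratic congruence in \eqref{eq:pairing} comes from the Chern--Simons formula of Kirk and Klassen \cite{kk}.

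The remaining sections prove Theorem~\ref{thm:twist}. In Section~\ref{sec:twist} we apply \eqref{eq:pairing} to the roots of $\Delta_{K_n}$ near $1$, which determines $r(K_n)$ up to one constant. In Section~\ref{sec:alexander} we compare this with \eqref{eq:formula} to show that $K\cup c$ has the Alexander polynomial of a torus knot together with its axis. In Section~\ref{sec:cyclic} we use Floer homology to convert this into a non-integral cyclic surgery on each $K_n$.

\section{Background}\label{sec:background}

Let $X^*(K)$ denote the set of conjugacy classes of irreducible $SU(2)$ representations of the knot group, and let $\mu,\lambda$ be a meridian and longitude. Any non-central representation can be conjugated so that
\begin{equation}\label{eq:coordinates}
\rho(\mu)=\diag(e^{\pi ix},e^{-\pi ix}),\qquad \rho(\lambda)=\diag(e^{\pi iy},e^{-\pi iy})
\end{equation}
for a unique point $(x,y)\in(0,1)\times\R/2\Z$. These are the pillowcase coordinates of \cite{sz}, divided by $\pi$. We write $\theta_x$ for the abelian representation with coordinates $(x,0)$, and we set
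\[ \cZ_K=\{x\in(0,1)\mid \Delta_K(e^{2\pi ix})=0\},\qquad h_K(x)=-\tfrac12\sigma_K(e^{2\pi ix}). \]
The function $h_K$ is locally constant off $\cZ_K$ and vanishes near $0$ and $1$. At a root of $\Delta_K$ it changes by at most the multiplicity, and at a simple root it changes by $\pm1$.

An abelian limit of irreducible representations must be some $\theta_x$ with $x\in\cZ_K$; see \cite[Proposition~2.1]{sz}. Hence
\[ \overline{X}(K)=X^*(K)\cup\{\theta_x\mid x\in\cZ_K\} \]
is compact. The representations of the form \eqref{eq:coordinates} with class in $\overline{X}(K)$ form a compact semi-algebraic set, whose quotient by $U(1)$ is $\overline{X}(K)$. Thus $\overline{X}(K)$ has finitely many components, and any two points in one component are joined by a piecewise smooth path of such representations.

We will use the following known results.

\begin{theorem}\label{thm:known}
Let $K$ be $SU(2)$-averse, with limit slope $r$.
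\begin{enumerate}
\item The slope $r$ is a nonzero rational number, and $y+rx\in\R/2\Z$ takes finitely many values on $X^*(K)$ \textup{\cite[Theorems~1.1 and 3.5]{sz}}.
\item The knot $K$ is fibered, and either it or its mirror is strongly quasipositive. If $r>0$, then every surgery of slope at least $2g(K)-1$ is an instanton L-space \textup{\cite{sz,bs-lspace}}.
\item The nonzero coefficients of $\Delta_K$ are $\pm1$ and alternate in sign \textup{\cite[Theorem~1.9]{ly}}. Equivalently, every coefficient of the Laurent series $\Delta_K(t)/(1-t)$ is $0$ or $1$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:positive}
Let $w\geq1$, and let $A\in\Z[t^{\pm1}]$ have top degree $d$, with $A(t)=A(t^{-1})$ and $A(1)=1$. If every coefficient of the Laurent series $A(t)/(1-t^w)$ is $0$ or $1$, then $A''(1)\geq 2wd$.
\end{lemma}

\begin{proof}
Write the series as $\sum c_kt^k$. For large $k$, the number $c_k$ is the sum of the coefficients of $A$ in degrees congruent to $k$ modulo $w$. These $w$ sums lie in $\{0,1\}$ and add up to $1$, and by symmetry the one for $k\equiv0$ is odd. Hence $A\equiv1\pmod{1-t^w}$, and
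\[ B(t)=\frac{A(t)-1}{1-t^w}=\sum b_kt^k \]
is a Laurent polynomial. We have $b_k=c_k-1$ if $k$ is a nonnegative multiple of $w$, and $b_k=c_k$ otherwise.

The symmetry of $A$ gives $b_{-k-w}=-b_k$. If $w\nmid k$, then $b_k$ and $b_{-k-w}$ are both nonnegative, so they vanish. Letting $E=\{i\geq0\mid b_{iw}=-1\}$, we obtain
\[ A(t)=1+\sum_{i\in E}\left(t^{(i+1)w}+t^{-(i+1)w}-t^{iw}-t^{-iw}\right). \]
Therefore $A''(1)=2w^2\sum_{i\in E}(2i+1)$. If $E$ is empty then $d=0$, and otherwise $d=w(1+\max E)$. The inequality follows in both cases.
\end{proof}

Taking $w=1$, we see that $\Delta_K''(1)\geq 2g(K)>0$ for every $SU(2)$-averse knot $K$.

\section{The pillowcase and the signature function}\label{sec:signature}

We first recall Herald's results. The coordinates $(x,y)$ extend continuously to a neighborhood of $\overline{X}(K)$ in the space of gauge equivalence classes of connections on the knot exterior which are flat near the boundary. Neighborhoods below are taken in this space.

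\begin{theorem}[Herald \cite{herald1,herald2}]\label{thm:herald}
Let $K\subset S^3$ be a knot. After a generic, sufficiently small holonomy perturbation supported away from the boundary, the irreducible perturbed flat connections form the interior of a compact oriented 1-manifold $\cM$. It lies in any prescribed neighborhood of $\overline{X}(K)$, and $\partial\cM$ lies in any prescribed neighborhood of $\{\theta_x\mid x\in\cZ_K\}$. Moreover:
\begin{enumerate}
\item for $x_0$ outside a prescribed neighborhood of $\cZ_K$, the signed number of times that $\cM$ crosses $\{x=x_0\}$ from left to right is $h_K(x_0)$;
\item the signed number of times that $\cM$ crosses $\{y\equiv1\}$ downward is $\Delta''_K(1)$.
\end{enumerate}
\end{theorem}

Part (2) is the pillowcase form of Casson's surgery formula, and follows from \cite{herald2} in this way. For a knot in a homology sphere $\Sigma$, Herald's count of the points with a fixed small meridional angle is four times the Casson invariant of $\Sigma$, up to a universal sign. Apply this to the core of $S^3_1(K)$, which has the same exterior as $K$ and hence the same oriented moduli space. Its meridian $\mu\lambda$ has a fixed small angle along the two lines $x+y\equiv\pm\epsilon$, and each of these can be moved to $\{y\equiv1\}$ without crossing $\partial\cM$. The Casson invariant of $S^3_1(K)$ is $\frac12\Delta_K''(1)$ \cite{am}, so (2) holds up to a universal sign. The sign is fixed by the right-handed trefoil, for which $\cM$ is a segment of slope $-6$ from $x=\frac16$ to $x=\frac56$.

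\begin{proposition}\label{prop:congruences}
Let $K$ be $SU(2)$-averse with limit slope $r$. If $\theta_x$ and $\theta_{x'}$ lie in the same component of $\overline{X}(K)$, then $x$ and $x'$ satisfy \eqref{eq:pairing}.
\end{proposition}

\begin{proof}
Join them by a piecewise smooth path of representations, and lift its coordinates to a path $(x_\tau,y_\tau)$ in $(0,1)\times\R$ with $y_0=0$. By Theorem~\ref{thm:known}(1), the function $y+rx$ takes finitely many values on $\overline{X}(K)$, so it is constant on each component. Thus $y_\tau=-r(x_\tau-x)$. Since $y_1\in2\Z$, this gives the first condition.

Both ends of the path kill $\lambda$, so they define flat connections on $S^3_0(K)$. Kirk and Klassen \cite[Theorem~4.2]{kk} show that the difference between their Chern--Simons invariants in $\R/\Z$ is
\[ \pm2\int_0^1\frac{x_\tau}{2}\cdot\frac{\dot y_\tau}{2}\,d\tau=\mp\frac r4\,(x'^2-x^2). \]
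The two connections are also joined by a path of abelian flat connections on $S^3_0(K)$, so this difference is zero. This is the second condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C_1,\dots,C_N$ be the components of $\overline{X}(K)$. Choose disjoint open neighborhoods $U_i\supset C_i$ on which $y+rx\in\R/2\Z$ is within $\frac14$ of its constant value on $C_i$. Take $\cM\subset\bigcup U_i$ as in Theorem~\ref{thm:herald}. Each component of $\cM$ lies in a single $U_i$, so a real lift of $y+rx$ varies by at most $\frac12$ along it. In particular, the closed components have winding number zero in the $y$ direction, and they contribute to neither count in Theorem~\ref{thm:herald}.

Each arc $\alpha$ of $\cM$ runs from near some $\theta_{x_\alpha}$ to near some $\theta_{x'_\alpha}$, and these two points lie in the same $C_i$. Let $k_\alpha$ be its signed number of downward crossings of $\{y\equiv1\}$. The change in $y$ along $\alpha$ is close to $-2k_\alpha$. If $\partial\cM$ is close enough to the points $\theta_x$, we therefore have
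\[ \left|r(x'_\alpha-x_\alpha)-2k_\alpha\right|<1. \]
The left side is an integer by Proposition~\ref{prop:congruences}, so $k_\alpha=\frac r2(x'_\alpha-x_\alpha)$.

Theorem~\ref{thm:herald}(1) says that away from $\cZ_K$ we have
\begin{equation}\label{eq:h-sum}
h_K=\sum_\alpha\left(\mathbf{1}_{(x_\alpha,1)}-\mathbf{1}_{(x'_\alpha,1)}\right).
\end{equation}
Integrating this and applying Theorem~\ref{thm:herald}(2), we find that
\begin{equation}\label{eq:casson}
\Delta_K''(1)=\sum_\alpha k_\alpha=\frac r2\sum_\alpha(x'_\alpha-x_\alpha)=\frac r2\int_0^1h_K(x)\,dx.
\end{equation}
Since $\Delta_K''(1)>0$, the integral is nonzero, and \eqref{eq:formula} follows.

Finally, both ends of each arc belong to the same $C_i$. So \eqref{eq:h-sum} shows that for each $i$, there are equally many positive and negative jumps among the points $x$ with $\theta_x\in C_i$. We pair these arbitrarily and apply Proposition~\ref{prop:congruences}.
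\end{proof}

We call the two members of a pair \emph{partners}. If $k\neq0$ and $\ell$ denote the two integers in \eqref{eq:pairing}, then
\begin{equation}\label{eq:partners}
x=\frac{\ell}{k}-\frac{k}{r},\qquad x'=\frac{\ell}{k}+\frac{k}{r}.
\end{equation}
In particular every jump is rational; compare \cite[Proposition~6.6]{sz}.

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
The Seifert form determines $\Delta_K$ and $\sigma_K$. In a fixed genus, Theorem~\ref{thm:known}(3) allows finitely many polynomials $\Delta_K$, and each allows finitely many functions $h_K$. The integral of $\sigma_K$ is a homomorphism from the algebraic concordance group to $\R$, and it is nonzero on $K$.
\end{proof}

\begin{example}\label{ex:torus}
The torus knot $T=T_{w,m}$, with $w,m\geq2$, has limit slope $wm$ and $\Delta_T''(1)=\frac1{12}(w^2-1)(m^2-1)$. So \eqref{eq:casson} recovers the known value
\[ \int_0^1h_T=\frac{(w^2-1)(m^2-1)}{6wm}. \]
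\end{example}

\begin{example}
The polynomial $\Delta=t^4-t^3+1-t^{-3}+t^{-4}$ has the form required by Theorem~\ref{thm:known}(3). Its roots are the primitive 10th and 12th roots of unity, so \cite[Proposition~6.6]{sz} does not exclude it either. Suppose that it belongs to an $SU(2)$-averse knot. Then $\Delta''(1)=14$ and $\int h=\pm\frac56\pm\frac45\pm\frac25\pm\frac16$, so
\[ |r|\in\left\{\tfrac{140}{11},\ 15,\ 20,\ \tfrac{105}{4},\ \tfrac{140}{3},\ \tfrac{105}{2},\ 105,\ 140\right\}. \]
For $x=\frac1{12}$ and any other root $x'$, the denominator of $\frac14(x'^2-x^2)$ is divisible by $12$. None of the above numerators is, so \eqref{eq:pairing} fails and no such knot exists.
\end{example}

\section{Limit slopes in a twist family}\label{sec:twist}

From now on $\{K_n\}$ is a twist family in which $K_n$ is $SU(2)$-averse for infinitely many $n$. After mirroring, we may assume that infinitely many of these $n$ are positive. Unless stated otherwise, $n$ ranges over an infinite set of large positive integers for which $K_n$ is $SU(2)$-averse, and we pass to infinite subsets freely. We write $r_n=r(K_n)$.

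Baker and Motegi \cite[Theorem~1.7]{bm} proved that if infinitely many members of a twist family are fibered and strongly quasipositive, then $c$ bounds a disk which $K$ always crosses in the same direction. By Theorem~\ref{thm:known}(2), this applies to our family or to its mirror. Let $w\geq2$ be the number of intersection points, and orient $K\cup c$ so that $w$ is the linking number.

Let $N$ be the exterior of $K\cup c$, and write $H_1(N)$ multiplicatively. It is freely generated by the meridians $t$ of $K$ and $s$ of $c$, and the corresponding longitudes are $s^w$ and $t^w$. Let $P(t,s)$ be the Alexander polynomial of the link. The Torres formulas give
\begin{equation}\label{eq:torres}
P(1,s)\doteq\frac{s^w-1}{s-1},\qquad \Delta_{K_n}(t)\doteq\frac{t-1}{t^w-1}\,P(t,t^{nw}),
\end{equation}
where $\doteq$ means equality up to a unit. The $w$-punctured disk has Euler characteristic $1-w$, so McMullen's inequality between the Alexander and Thurston norms \cite{mcmullen} says that $P$ has breadth at most $w-1$ in $s$. By \eqref{eq:torres} we can therefore write
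\[ P(t,s)=A(t)s^{w-1}+\dots+A_0(t),\qquad A(1)=1. \]

\begin{lemma}\label{lem:asymptotic}
We have $r_n=nw^2+O(1)$.
\end{lemma}

\begin{proof}
By the symmetry of $P$, we can multiply $P(e^z,e^v)$ by the exponential of a linear function to obtain an even function $\tilde P(z,v)$. Then \eqref{eq:torres} becomes
\[ \tilde P(0,v)=\frac{\sinh(wv/2)}{\sinh(v/2)},\qquad \Delta_{K_n}(e^z)=\frac{\sinh(z/2)}{\sinh(wz/2)}\,\tilde P(z,nwz). \]
Differentiating twice at $z=0$ gives $\Delta''_{K_n}(1)=\frac1{12}n^2w^2(w^2-1)+O(n)$.

As in \cite{bm}, we can use $w$ oriented band moves to turn $K_n$ into the split union of $K$ and the torus link $T_{w,nw}$. Another $w$ band moves produce $K\#T_{w,nw+1}$. Hence $h_{K_n}-h_{T_{w,nw+1}}$ is bounded independently of $n$, and Example~\ref{ex:torus} gives $\int h_{K_n}=\frac16n(w^2-1)+O(1)$. Now apply \eqref{eq:casson}.
\end{proof}

\begin{lemma}\label{lem:branches}
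There are rational numbers $b_1,\dots,b_{w-1}$ such that for all $x\in\R$,
\begin{equation}\label{eq:factor}
P(e^{2\pi ix},s)=A(e^{2\pi ix})\prod_{a=1}^{w-1}\left(s-e^{2\pi i(a/w+b_ax)}\right).
\end{equation}
\end{lemma}

\begin{proof}
The function $\tilde P(2\pi ix,2\pi iv)$ is real for real $x$ and $v$. When $x=0$, it has simple zeros at $v=\frac aw$ for $1\leq a\leq w-1$. By the implicit function theorem, its zero set near $(0,\frac aw)$ is the graph of a real analytic function $v_a(x)$.

For large $n$, the equation $nwx=v_a(x)$ has a solution $x_n>0$, with $x_n\to0$ and $v_a'(x_n)\neq nw$. By \eqref{eq:torres}, the number $e^{2\pi ix_n}$ is a simple root of $\Delta_{K_n}$. So $x_n$ is a jump of $\sigma_{K_n}$, and it is rational by \eqref{eq:partners}.

The unique irreducible component of the curve $P=0$ through $(1,e^{2\pi ia/w})$ thus contains infinitely many points $(e^{2\pi ix_n},e^{2\pi inwx_n})$ whose coordinates are roots of unity. By the theorem of Ihara, Serre, and Tate \cite{lang}, an irreducible curve in $(\C^*)^2$ with this property is a translate of a subtorus. Hence $v_a(x)=\frac aw+b_ax$ for some $b_a\in\Q$. This proves \eqref{eq:factor} for small $x$, and by analyticity for all $x$.
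\end{proof}

Set $D_a=w(nw-b_a)$, which depends on $n$. Equations \eqref{eq:torres} and \eqref{eq:factor} have two consequences:
\begin{itemize}
\item every $x\in\cZ_{K_n}$ satisfies either $A(e^{2\pi ix})=0$ or $D_ax\in\Z$ for some $a$;
\item if $p\equiv a\pmod w$ is a fixed positive integer and $n$ is large, then $x=p/D_a$ gives a simple root of $\Delta_{K_n}$, and hence a jump.
\end{itemize}
The partners of just two of these jumps are enough to determine the form of $r_n$.

\begin{proposition}\label{prop:slope-form}
Fix $a$. After passing to a subsequence, there is a constant $e_a\in\Q$ such that
\[ r_n=\frac{D_a^2}{D_a+e_a}. \]
\end{proposition}

\begin{proof}
Write $D=D_a$ and $r=r_n$. By Lemma~\ref{lem:asymptotic} there is a constant $C\geq1$ with $|r-D|\leq C$. If $r=D$ infinitely often then we take $e_a=0$, so assume that $r\neq D$.

We say that a sequence indexed by $n$ has \emph{bounded denominators} if it lies in $\frac1M\Z$ for a fixed integer $M\geq 1$. For example, $D$ has bounded denominators. A bounded sequence with bounded denominators is constant on a subsequence.

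Fix a positive integer $p\equiv a\pmod w$. Let $x'$ be a partner of $x=p/D$, with integers $k$ and $\ell$ as in \eqref{eq:partners}. Then $0<|k|<r/2$, and
\begin{equation}\label{eq:k-ell}
2\ell=k\left(\frac pD+x'\right),\qquad \frac{k^2}{r}=\ell-\frac{kp}{D}.
\end{equation}

It suffices to show, for some choice of $p$, that $k/D$ has bounded denominators on a subsequence. Indeed, $k/D$ is bounded, so we may then take it to be a constant $\kappa\neq0$. By \eqref{eq:k-ell}, the sequence $D^2/r=(\ell-\kappa p)/\kappa^2$ has bounded denominators. So does the bounded sequence $D^2/r-D=D(D-r)/r$, which is therefore equal to a constant $e_a$ on a subsequence.

After passing to a subsequence, the partner $x'$ is of one of three types.

\smallskip
\noindent\textbf{Case 1:} $A(e^{2\pi ix'})=0$. Then $x'$ lies in a fixed finite set, and it is rational. So $kp/D=2\ell-kx'$ has bounded denominators, as required.

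\smallskip
\noindent\textbf{Case 2:} $D'x'\in\Z$, where $D'=D_{a'}$ and $b_{a'}\neq b_a$. Multiplying the first equation of \eqref{eq:k-ell} by $D'$ gives
\[ p(D'-D)\cdot\frac kD=2\ell D'-kD'x'-kp. \]
The right side has bounded denominators, and $p(D'-D)$ is a nonzero rational constant. So $k/D$ has bounded denominators.

\smallskip
\noindent\textbf{Case 3:} $Dx'=p'\in\Z$. Then $2k=(p'-p)r/D$ and $|p'-p|<D$. So the integer
\[ \epsilon=2k-(p'-p)=\frac{(p'-p)(r-D)}{D}=2k\left(1-\frac Dr\right) \]
satisfies $0<|\epsilon|\leq C$, and we may take it to be constant. The first equation of \eqref{eq:k-ell} becomes
\begin{equation}\label{eq:case3}
\ell=\frac kD\left(k-\frac\epsilon2+p\right).
\end{equation}

\smallskip
Now carry this out for two values $p_1$ and $p_2$ of $p$, with $p_2>Cp_1$. We are done unless both fall into Case 3, say with integers $k_i,\ell_i,\epsilon_i$. In that case $k_2/k_1=\epsilon_2/\epsilon_1$ is a rational constant $\nu$ with $0<|\nu|\leq C$. Subtracting the two instances of \eqref{eq:case3} gives
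\[ \frac{\ell_2}{\nu^2}-\ell_1=\frac{k_1}{D}\left(\frac{p_2}{\nu}-p_1\right). \]
The last factor is a nonzero constant because $|p_2/\nu|>p_1$. Thus $k_1/D$ has bounded denominators.
\end{proof}

\begin{corollary}\label{cor:one-slope}
All of the $b_a$ are equal to a single integer $b$, which is coprime to $w$. If $u=st^{-b}$, then
\[ P(t,s)\doteq A(t)\,(1+u+\dots+u^{w-1}). \]
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:slope-form}, we have $D_a^2(D_{a'}+e_{a'})=D_{a'}^2(D_a+e_a)$ for infinitely many $n$, and hence as polynomials in $n$. If $b_a\neq b_{a'}$, then the quadratic $D_a^2$ would divide the linear polynomial $D_a+e_a$, which is impossible. So all $b_a$ equal some $b$. The coefficient of $s^{w-2}$ in \eqref{eq:factor} is then $A(e^{2\pi ix})e^{2\pi ibx}$. This is 1-periodic in $x$, so $b\in\Z$, and the formula for $P$ follows.

Suppose that a prime $q$ divides both $b$ and $w$, and let $\zeta=e^{2\pi i/q}$. By \eqref{eq:torres} we have $0=P(\zeta,1)=wA(\zeta)$. So the $q$th cyclotomic polynomial divides $A$, and $q$ divides $A(1)=1$, a contradiction.
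\end{proof}

\section{The Alexander polynomial of the link}\label{sec:alexander}

Set $m=nw-b$ and $T=T_{w,m}$. After multiplying $A$ by a power of $t$, the results of Section~\ref{sec:twist} say that
\begin{equation}\label{eq:summary}
\Delta_{K_n}=A\cdot\Delta_T,\qquad r_n=\frac{(wm)^2}{wm+e}
\end{equation}
for a constant $e$. In particular $A$ is symmetric; let $d$ be its top degree. We will show that $A=1$ by estimating $\int(h_{K_n}-h_T)$ in two ways.

\begin{lemma}\label{lem:rho}
There is a constant $\beta$, independent of $n$, such that
\[ \left|m\int_0^1(h_{K_n}-h_T)\,dx-\beta m\right|\leq 2d. \]
\end{lemma}

\begin{proof}
We use the Atiyah--Patodi--Singer invariant $\rho(Q,\chi)$ of a closed oriented 3-manifold $Q$ with a $U(1)$ character $\chi$ \cite{aps}. It has the following standard properties.
\begin{itemize}
\item On the boundary of a 4-manifold over which $\chi$ extends, it is the difference between the ordinary and twisted signatures.
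\item On the zero-surgery of a knot it is the Levine--Tristram signature, up to a universal sign.
\item It is locally constant in $\chi$ where $H_*(Q;\chi)=0$. If a path of such characters passes through one nontrivial exceptional character $\chi_0$, then $\rho$ changes by twice a spectral flow, and hence by at most $2\dim H_1(Q;\chi_0)$.
\end{itemize}

Let $N_0$ be the exterior of the link consisting of $c$ and the $w$-strand torus knot $T_{w,-b}$ with axis $c$. Its Alexander polynomial is $1+u+\dots+u^{w-1}$, and twisting it $n$ times produces $T$. Identify $\partial N_0$ with $\partial N$ by matching meridians and longitudes. Then $H_1(\partial N)$ has the same kernel in $H_1(N)$ as in $H_1(N_0)$, so the abelianization maps of the two pieces extend to a homomorphism $H_1(Q)\to\Z^2$, where $Q=N\cup-N_0$. Fix one such extension, and let $\chi_{x,\vartheta}$ be the resulting character with $t\mapsto e^{2\pi ix}$ and $u\mapsto e^{2\pi i\vartheta}$.

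We only consider $x\in(0,1)$ and $\vartheta\in\R/\Z$ with $\vartheta\notin\{\frac1w,\dots,\frac{w-1}w\}$. Such a character $\chi$ is nontrivial on both components of $\partial N$. Indeed, $\chi(t)\neq1$, and if $\chi(s)=\chi(t^w)=1$ then $\chi(u)=\chi(t)^{-b}$ would be a nontrivial $w$th root of unity. Hence $H_*(\partial N;\chi)=0$, and
\[ H_*(Q;\chi)\cong H_*(N;\chi)\oplus H_*(N_0;\chi). \]
Since $\chi(t)\neq1$, the group $H_1(N;\chi)$ is presented by a square matrix of Fox derivatives whose determinant is $(t-1)P(t,s)$ up to a unit, evaluated at $\chi$. The same holds for $N_0$ and its polynomial. Let $x_i\in(0,1)$ be the zeros of $A(e^{2\pi ix})$, with multiplicities $d_i$, so that $\sum d_i\leq2d$. It follows that $H_*(Q;\chi_{x,\vartheta})=0$ unless $x$ is some $x_i$, and that $\dim H_1(Q;\chi_{x_i,\vartheta})\leq d_i$. Therefore
\begin{equation}\label{eq:steps}
\tfrac12\rho(Q,\chi_{x,\vartheta})=\phi_0(\vartheta)+\sum_{x_i<x}\phi_i(\vartheta)\qquad(x\notin\{x_i\})
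\end{equation}
for some step functions $\phi_0,\phi_i$ on $\R/\Z$, independent of $n$, with $|\phi_i|\leq d_i$.

Let $W$ be the pair of solid tori for which $N\cup W=S^3_0(K_n)$ and $N_0\cup W=S^3_0(T)$. The character $\chi_{x,mx}$ extends over $W$. Gluing $N\times I$, $N_0\times I$, and $W\times I$ to $\partial N\times D^2$ gives a 4-manifold with boundary $S^3_0(K_n)\sqcup-S^3_0(T)\sqcup-Q$. By Wall's formula \cite{wall}, each of its signatures is the Maslov index of three Lagrangians in the first homology of $\partial N$. The ordinary signature vanishes because two of the Lagrangians coincide, and the twisted signature vanishes because $H_1(\partial N;\chi)=0$. Thus
\[ h_{K_n}(x)-h_T(x)=\pm\tfrac12\rho(Q,\chi_{x,mx}) \]
for all but finitely many $x$, with a universal sign.

Finally, let $\bar\phi_i$ denote the mean of $\phi_i$. By \eqref{eq:steps},
\[ \pm m\int_0^1(h_{K_n}-h_T)=m\Big(\bar\phi_0+\sum_i(1-x_i)\bar\phi_i\Big)+\sum_i\int_{mx_i}^m(\phi_i-\bar\phi_i)\,d\vartheta. \]
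The function $\phi_i-\bar\phi_i$ has period 1 and mean zero, so its integral over any interval equals, up to sign, its integral over an interval of length at most $\frac12$. It is bounded by $2d_i$, so the last sum has absolute value at most $\sum d_i\leq2d$.
\end{proof}

\begin{proposition}\label{prop:A}
We have $A=1$. Hence $P\doteq1+u+\dots+u^{w-1}$ and $\Delta_{K_n}=\Delta_{T}$.
\end{proposition}

\begin{proof}
By \eqref{eq:summary} we have $\Delta_{K_n}''(1)=\Delta_T''(1)+A''(1)$. Applying \eqref{eq:casson} to both $K_n$ and $T$ gives
\begin{align*}
m\int_0^1(h_{K_n}-h_T)&=2m\big(\Delta_T''(1)+A''(1)\big)\frac{wm+e}{(wm)^2}-\frac{2\Delta_T''(1)}{w}\\
&=\frac{e(w^2-1)}{6w^2}\,m+\frac{2A''(1)}{w}+O\!\left(\frac1m\right).
\end{align*}
Let $m\to\infty$ and compare with Lemma~\ref{lem:rho}. The coefficients of $m$ must agree, and then $A''(1)\leq wd$.

On the other hand, up to a power of $t$ we have
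\[ \frac{\Delta_{K_n}(t)}{1-t}=\frac{A(t)}{1-t^w}\left(1+t^m+\dots+t^{(w-1)m}\right). \]
So Theorem~\ref{thm:known}(3) says that the first $m$ coefficients of $A(t)/(1-t^w)$ lie in $\{0,1\}$. Since $m$ is arbitrarily large, all of them do, and Lemma~\ref{lem:positive} gives $A''(1)\geq2wd$. Therefore $d=0$ and $A=1$.
\end{proof}

\section{From instanton L-spaces to cyclic surgeries}\label{sec:cyclic}

It remains to pass from the Alexander polynomial of $N$ to its topology. We use the known principle that manifolds with several L-space fillings have their genus determined by their Alexander polynomial.

\begin{proposition}\label{prop:compressible}
Let $M$ be a compact oriented 3-manifold with torus boundary, with $H_1(M)\cong\Z$ and $\Delta_M\doteq1$. Suppose that $M$ has instanton L-space fillings $Y$ with $|H_1(Y)|$ arbitrarily large. Then $\partial M$ is compressible.
\end{proposition}

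\begin{proof}
Let $g$ be the least genus of a surface with connected boundary which generates $H_2(M,\partial M)$. We must show that $g=0$. Choose an instanton L-space filling $Y$ with $q=|H_1(Y)|>2g$, and let $J\subset Y$ be the core of the filling.

The groups $\KHI(Y,J)$ and $\HFK(Y,J;\C)$ have Alexander gradings. In each theory, the graded Euler characteristic is $\Delta_M(t)(1-t^q)/(1-t)$ up to a unit, and the top and bottom nonzero gradings differ by $q+2g-1$. See \cite{ly-euler,ghosh-li} for $\KHI$, and \cite{rasmussen} and \cite[Theorem~2.2]{ni-wu} for $\HFK$. Here the Euler characteristic has breadth $q-1$. So it is enough to show, in either theory, that every grading has dimension at most one. We give two independent arguments.

For $\KHI$, this is a theorem of Li and Ye \cite[\S5]{ly}: if a knot in an instanton L-space has exterior with first homology $\Z$, and has a nontrivial instanton L-space surgery, then its instanton knot homology has dimension at most one in each grading.

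For $\HFK$, we use an argument of Hedden \cite{hedden} and Rasmussen \cite{rasmussen}. The isomorphism between sutured instanton and sutured Heegaard Floer homology \cite{shi-sfh}, applied to $Y$ minus a ball, gives $\dim\HF(Y;\C)=q$. The summand of $\HFK(Y,J;\C)$ belonging to one $\mathrm{Spin}^c$ structure on $Y$ occupies a residue class of gradings modulo $q$. Since $q+2g-1<2q$, it has the form $V_0\oplus V_1$ with each $V_i$ in a single grading.

The vertical and horizontal differentials are maps $f:V_1\to V_0$ and $f':V_0\to V_1$, and the relation $\partial^2=0$ in the reduced knot Floer complex gives $ff'=0$ and $f'f=0$. Each differential has one-dimensional homology, so both have the same rank $j$, where $\dim V_0+\dim V_1=2j+1$. But $\operatorname{im}f\subset\ker f'$ gives $\dim V_0\geq2j$, and likewise $\dim V_1\geq2j$. Thus $j=0$ and the summand has dimension one.
\end{proof}

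\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Let $\gamma$ be the curve of slope $-wb$ on the boundary of a neighborhood of $K$. Its class in $H_1(N)$ is $s^wt^{-wb}=u^w$. Let $M$ be the result of filling $N$ along $2\gamma+\mu$, which has slope $-wb+\frac12$ and class $u^{2w}t$. Since $t$ and $u$ form a basis of $H_1(N)$, the group $H_1(M)$ is infinite cyclic and generated by $u$. The core of the filling is homologous to $\gamma$, so Proposition~\ref{prop:A} and the Torres formula give
\[ \Delta_M(u)\doteq\frac{u-1}{u^w-1}\,(1+u+\dots+u^{w-1})=1. \]

For every $n\in\Z$, filling $M$ along the slope $-\frac1n$ of $c$ produces the surgery on $K_n$ of slope
\[ nw^2-wb+\tfrac12=wm+\tfrac12. \]
For $n$ in our subsequence we have $r_n>0$. Since $K_n$ is fibered with $\Delta_{K_n}=\Delta_{T_{w,m}}$, we also have $2g(K_n)-1=wm-w-m$. By Theorem~\ref{thm:known}(2), these fillings are instanton L-spaces, and their first homology has order $2wm+1$. Proposition~\ref{prop:compressible} now says that $M\cong(S^1\times D^2)\#\Sigma$ for some homology sphere $\Sigma$.

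Each of these fillings is therefore the connected sum of $\Sigma$ with a lens space of order $2wm+1>1$. Non-integral surgeries on knots in $S^3$ are irreducible \cite{gl-reducible}, so $\Sigma\cong S^3$ and $M$ is a solid torus. Consequently, for every $n\in\Z$, the knot $K_n$ has a non-integral surgery with cyclic fundamental group. By the cyclic surgery theorem \cite{cgls}, it is a torus knot or the unknot.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cusps}]
Suppose that infinitely many slopes $\tau$ on one cusp yield complements of $SU(2)$-averse knots, and let $\mu_\tau$ be the corresponding meridians on the other cusp. By Thurston's hyperbolic Dehn surgery theorem, after discarding finitely many $\tau$, these knots are hyperbolic and the $\mu_\tau$ lie in a finite set. So we may assume that they all equal one slope $\mu$.

The filling of $N$ along $\mu$ has infinitely many $S^3$ fillings, so it is the complement of an unknot \cite{gl-complement}. Our knots thus belong, up to mirroring, to a single twist family, whose twisting circle is neither split nor a meridian because $N$ is hyperbolic. Theorem~\ref{thm:twist} says that they are torus knots, which is a contradiction.
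\end{proof}

\end{document}
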